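\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\title{A short proof of the invariance of the BFV--complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The BFV-complex of a coisotropic submanifold is a differential graded Poisson algebra built from a tubular neighbourhood, a connection and a charge. Sch\"atz proved that its isomorphism class does not depend on the last two choices, and that near the submanifold it does not depend on the first one either.

We give an elementary proof of both statements. It uses no homotopy transfer, no isotopy of tubular neighbourhoods and no differential equations. The isomorphism is one vector bundle map followed by finitely many exponentials of nilpotent derivations, and it covers the identity of the ambient manifold.
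\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The BFV-complex originates in the work of Batalin, Fradkin and Vilkovisky on constrained systems (\cite{BF}, \cite{BV}), which Stasheff recast in homological terms (\cite{Stasheff}). Bordemann, Herbig and Sch\"atz constructed it for arbitrary coisotropic submanifolds $S$, first of symplectic and then of Poisson manifolds $(M,\Pi)$ (\cite{Bordemann}, \cite{Herbig}, \cite{SchaetzBFV}). Three choices enter: 1.~a tubular neighbourhood of $S$, 2.~a connection on the normal bundle, 3.~a charge. The main theorem of \cite{SchaetzInv} says that any two of the resulting differential graded Poisson algebras become isomorphic on suitable neighbourhoods of $S$.

The proof in \cite{SchaetzInv} interpolates between the choices. Two connections are compared through a homotopy of $L_\infty$ quasi-isomorphisms. Two tubular neighbourhoods are, after a linear adjustment, joined by an isotopy. This isotopy is lifted to a flow on a graded manifold, and a second flow repairs the leading term of the charge. L\^e, Tortorella and Vitagliano (\cite{LTV}, see also \cite{Tortorella}) extended the theorem to Jacobi manifolds and simplified the first half of the argument. They replace homotopy transfer by an induction in the complex of multiderivations, with contraction data built from a connection. Their comparison of tubular neighbourhoods still rests on an isotopy.

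We do not interpolate at all. Viewed on $M$, a tubular neighbourhood provides a vector bundle with a section that cuts out $S$ transversally. Near $S$, two such sections differ by a bundle isomorphism (Lemma~\ref{l:bundle}). Once this isomorphism is applied, the two complexes have the same underlying algebra, and their brackets and charges have the same leading terms. Two finite inductions remove the remaining differences (Theorem~\ref{thm:fixed} in Section~\ref{s:connection}). For the brackets, the inductive step is an explicit formula read off from the Jacobi identity (Lemma~\ref{l:primitive}), so that neither the Schouten--Nijenhuis bracket nor a connection is needed. The invariance theorem is Theorem~\ref{thm:main} in Section~\ref{s:tubular}.

Several ingredients are not new. Lemma~\ref{l:koszul} is the classical exactness of the Koszul complex, and Proposition~\ref{p:charge} is the classical uniqueness of the charge with its usual proof (\cite{HT}, \cite{Stasheff}). The statement of Proposition~\ref{p:bracket} and its inductive scheme are those of \cite{LTV}, with \cite{Rothstein} as a symplectic predecessor. The formula in Lemma~\ref{l:primitive} is a form of the Poincar\'e lemma in odd variables. That two regular systems of constraints differ by an invertible matrix, which can be absorbed into the ghosts, is familiar from \cite{HT}. A family of such matrices also drives the second flow in \cite{SchaetzInv}. Our main point is that a single such matrix, used at the outset, makes the isotopy and both flows unnecessary. From the literature we take only the definition of the BFV-complex; everything else is proved below.

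\section{Preliminaries}\label{s:pre}

This Section fixes conventions, proves the one analytic fact we need and recalls the definition of the BFV-complex. Throughout, $F\to N$ is a smooth vector bundle of finite rank $r$. We write $c^1,\dots,c^r$ for a local frame of $F$ and $b_1,\dots,b_r$ for the dual frame.

\subsection{Lifts and Charges}\label{ss:lifts}

Consider the algebra
\begin{align*}
A(F):=\Gamma\bigl({\textstyle\bigwedge}(F^*\oplus F)\bigr)=\bigoplus_{p,q}A^{p,q},\qquad
A^{p,q}:=\Gamma(\wedge^qF^*\otimes\wedge^pF).
\end{align*}
An element $u\in A^{p,q}$ has {\em degree} $|u|:=p-q$ and {\em length} $\ell(u):=p+q$. Degree and length have the same parity, and lengths are at most $2r$.

By a {\em derivation} we mean one of degree $0$. A {\em biderivation} is an $\mathbb R$-bilinear operation $\beta$ of degree $0$ with
\begin{align*}
\beta(u,v)&=-(-1)^{|u||v|}\beta(v,u),\\
\beta(z,uv)&=\beta(z,u)\,v+(-1)^{|z||u|}u\,\beta(z,v).
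\end{align*}
A {\em graded Poisson bracket} is a biderivation $[\cdot,\cdot]$ that satisfies
\begin{align}\label{e:jacobi}
[z,[u,v]]=[[z,u],v]+(-1)^{|z||u|}[u,[z,v]].
\end{align}
Derivations and biderivations are local operators, so they restrict to open subsets of $N$. They are determined by their values on elements of length $0$ and $1$. The pairing of $F^*$ with $F$ defines a biderivation $G$ by
\begin{align*}
G(b_i,c^j)=\delta_i^j,\qquad G(b_i,b_j)=G(c^i,c^j)=0,\qquad G(f,\cdot)=0\ \text{ for } f\in\mathcal C^\infty(N).
\end{align*}

A derivation or biderivation has {\em weight} $w$ if the length of its value exceeds the total length of its arguments by $w$. Sorting by length writes every biderivation as a sum of biderivations of weights $-2,0,2,\dots,2r$.

\begin{Definition}\label{d:lift}
Let $\Pi$ be a Poisson bivector field on $N$ and $\sigma$ a section of $F$.
\begin{itemize}
\item[(a)] A {\em lift} of $\Pi$ is a graded Poisson bracket on $A(F)$ whose component of weight $-2$ is $G$ and whose component of weight $0$ restricts on $\mathcal C^\infty(N)$ to the Poisson bracket of $\Pi$.
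\item[(b)] A {\em $\sigma$-charge} of a lift $[\cdot,\cdot]$ is an element $\Omega$ of degree $1$ with $[\Omega,\Omega]=0$ whose component in $A^{1,0}=\Gamma(F)$ is $\sigma$.
\end{itemize}
\end{Definition}

A derivation $X$ all of whose components have positive weight is nilpotent, so $e^X$ is an automorphism of the graded algebra $A(F)$. We call a finite composition of such exponentials {\em unipotent}. A unipotent automorphism preserves supports, and it does not change the $A^{1,0}$-component of an element of degree $1$.

\subsection{The Koszul Complex}\label{ss:koszul}

We call a section {\em regular} if it is transversal to the zero section.

\begin{Lemma}\label{l:koszul}
Let $\sigma\in\Gamma(F)$ be regular with zero locus $S$, let $W\to N$ be a vector bundle, and let $\delta$ denote contraction with $\sigma$ on $\Gamma(\wedge^\bullet F^*\otimes W)$. Suppose $u\in\Gamma(\wedge^qF^*\otimes W)$ satisfies $\delta u=0$. If $q=0$, suppose also that $u|_S=0$. Then $u=\delta v$ for some $v\in\Gamma(\wedge^{q+1}F^*\otimes W)$.
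\end{Lemma}

\begin{proof}
Since $\delta$ is $\mathcal C^\infty(N)$-linear, local solutions can be added up with a partition of unity. So we may trivialize $W$ and write $\sigma=\sum_i y_ic^i$ and $\delta=\sum_i y_i\,\partial/\partial b_i$. Where some $y_i$ is non-zero, take $v=b_iu/y_i$.

Around a point of $S$, the $y_i$ are part of a coordinate system $(x,y)$ ranging over a ball centred at $0$. The operator $\kappa:=\sum_i b_i\,\partial/\partial y_i$ satisfies $\delta\kappa+\kappa\delta=q+\sum_i y_i\,\partial/\partial y_i$ on sections of $\wedge^qF^*\otimes W$. The sections $u_t(x,y):=t^qu(x,ty)$ are $\delta$-closed, hence $t\frac{d}{dt}u_t=\delta\kappa u_t$. As $u_0=0$ and $u_1=u$, we can take
\[
v=\int_0^1\kappa u_t\,\frac{dt}{t}=\int_0^1t^q(\kappa u)(x,ty)\,dt.\qedhere
\]
\end{proof}

\subsection{The BFV-Complex}\label{ss:BFV}

Let $S$ be a coisotropic submanifold of a Poisson manifold $(M,\Pi)$, that is, $\Pi$ vanishes on pairs of covectors conormal to $S$. Let $E\to S$ be the normal bundle and $\mathcal E\to E$ its pull back along its own projection. The tautological section $\Omega_0$ of $\mathcal E$ has the linear fibre coordinates of $E$ as its components. It is therefore regular, with zero locus $S$. The algebra underlying the BFV-complex is $BFV(E):=A(\mathcal E)$. The remaining structure is defined as follows (\cite{SchaetzBFV}, \cite[Subsection~2.3]{SchaetzInv}).

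\smallskip
\noindent{\bf Choice 1.} Embedding. One picks a tubular neighbourhood $\psi:E\hookrightarrow M$. This is an open embedding which is the identity on $S$. Pulling back $\Pi$ gives a Poisson bivector field $\Pi_\psi$ on $E$.

\smallskip
\noindent{\bf Choice 2.} Connection. A connection $\nabla$ on $E\to S$ determines the {\em BFV-bracket}, a graded Poisson bracket on $BFV(E)$ of the form
\begin{align*}
[\cdot,\cdot]_{BFV}=G+\iota_\nabla(\Pi_\psi)+\triangle.
\end{align*}
Here the horizontal lift $\iota_\nabla(\Pi_\psi)$ has weight $0$ and equals $\Pi_\psi$ on $\mathcal C^\infty(E)$, while $\triangle$ consists of terms of positive weight. So the BFV-bracket is a lift of $\Pi_\psi$. We use nothing else about it.

\smallskip
\noindent{\bf Choice 3.} Charge. A {\em BFV-charge} is an $\Omega_0$-charge $\Omega$ of the BFV-bracket. The {\em BFV-complex} is the differential graded Poisson algebra
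\begin{align*}
(BFV(E),[\Omega,\cdot]_{BFV},[\cdot,\cdot]_{BFV}).
\end{align*}

\section{Choice of Connection}\label{s:connection}

Fix a Poisson manifold $(N,\Pi)$ and a vector bundle $F\to N$. We compare arbitrary lifts of $\Pi$, whether or not they come from connections. Section~\ref{s:tubular} relies on this generality.

\begin{Lemma}\label{l:primitive}
Let $w\ge0$, and let $[\cdot,\cdot]$ and $[\cdot,\cdot]'$ be lifts of $\Pi$ that agree in all weights less than $w$. Let $\beta$ be the component of weight $w$ of $[\cdot,\cdot]-[\cdot,\cdot]'$. Then there is a derivation $X$ of weight $w+2$ such that
\begin{align}\label{e:primitive}
\beta(u,v)=G(Xu,v)+G(u,Xv)-XG(u,v)\qquad\text{for all }u,v\in A(F).
\end{align}
\end{Lemma}

\begin{proof}
Because $G$ annihilates functions, the right-hand side of \eqref{e:primitive} is $\mathcal C^\infty(N)$-linear in $X$. By a partition of unity we may thus assume that $F$ is trivial. Put
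\begin{align*}
(\theta^1,\dots,\theta^{2r})&:=(c^1,\dots,c^r,b_1,\dots,b_r),\\
(\theta_1,\dots,\theta_{2r})&:=(b_1,\dots,b_r,c^1,\dots,c^r).
\end{align*}
Then $G(\theta_i,\cdot)=\partial/\partial\theta^i$. Summing over repeated indices, we get Euler's identity $\theta^iG(\theta_i,a)=\ell(a)\,a$ for homogeneous $a$.

Both sides of \eqref{e:primitive} are biderivations. So it suffices to treat the case where each of $u,v$ is a function or one of the $\theta_j$. On such elements $G$ takes constant values, and these are annihilated by derivations and by $\beta$.

Write down \eqref{e:jacobi} with $z=\theta_i$ for both lifts, keep the terms in which the two weights add up to $w-2$, and subtract. Terms in which both weights are less than $w$ cancel, so only those composed of $G$ and $\beta$ survive. Those with $G$ on the inside vanish. What remains is
\begin{align}\label{e:cocycle}
G(\theta_i,\beta(u,v))=G(\beta(\theta_i,u),v)+(-1)^{|u|}G(u,\beta(\theta_i,v)).
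\end{align}

Now consider $Y:=\theta^i\beta(\theta_i,\cdot)$, a derivation of weight $w+2$. The Leibniz rule gives
\begin{align*}
G(Yu,v)&=\theta^iG(\beta(\theta_i,u),v)+(-1)^{(|u|+1)|v|}G(\theta^i,v)\,\beta(\theta_i,u),\\
G(u,Yv)&=(-1)^{|u|}\theta^iG(u,\beta(\theta_i,v))+G(u,\theta^i)\,\beta(\theta_i,v).
\end{align*}
The last term of the first line vanishes if $v$ is a function, and equals $(-1)^{|u|+1}\beta(v,u)=\beta(u,v)$ if $v=\theta_j$. In both cases it is $\ell(v)\beta(u,v)$. Likewise the last term of the second line is $\ell(u)\beta(u,v)$. Add the two lines and apply \eqref{e:cocycle} and Euler's identity. Since $\beta(u,v)$ has length $w+\ell(u)+\ell(v)$, the result is
\begin{align}\label{e:euler}
G(Yu,v)+G(u,Yv)=\bigl(w+2\ell(u)+2\ell(v)\bigr)\,\beta(u,v).
\end{align}

As $A(F)$ is the exterior algebra on the $\theta_j$ over $\mathcal C^\infty(N)$, we can define a derivation $X$ by
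\begin{align*}
Xf:=\frac{Yf}{w+2}\quad\text{for }f\in\mathcal C^\infty(N),\qquad X\theta_j:=\frac{Y\theta_j}{w+4}.
\end{align*}
If neither $u$ nor $v$ is a function, \eqref{e:primitive} is \eqref{e:euler} divided by $w+4$. If exactly one is a function, it is \eqref{e:euler} divided by $w+2$, because $G$ annihilates functions. If both are functions, \eqref{e:primitive} says $\beta(u,v)=0$. This follows from \eqref{e:euler} when $w>0$, and it holds for $w=0$ because both brackets lift the same $\Pi$.
\end{proof}

\begin{Proposition}\label{p:bracket}
For any two lifts $[\cdot,\cdot]$ and $[\cdot,\cdot]'$ of $\Pi$ there is a unipotent automorphism $\Phi$ of $A(F)$ with $\Phi[u,v]=[\Phi u,\Phi v]'$ for all $u,v$.
\end{Proposition}

\begin{proof}
Suppose the lifts agree in all weights less than $w$, as they do for $w=0$. With $\beta$ and $X$ from Lemma~\ref{l:primitive},
\begin{align*}
e^X[e^{-X}u,e^{-X}v]=[u,v]-\beta(u,v)+(\text{terms of weight}>w).
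\end{align*}
This graded Poisson bracket agrees with $[\cdot,\cdot]'$ in all weights up to and including $w$. In particular it is again a lift of $\Pi$, and we can repeat the step. The process ends because weights are at most $2r$.
\end{proof}

\begin{Proposition}\label{p:charge}
Let $\sigma\in\Gamma(F)$ be regular, and let $\Omega$ and $\Omega'$ be $\sigma$-charges of the same lift $[\cdot,\cdot]$. Then some unipotent automorphism preserves $[\cdot,\cdot]$ and maps $\Omega$ to $\Omega'$.
\end{Proposition}

\begin{proof}
If $\Omega\ne\Omega'$, let $\eta\in A^{q+1,q}$ be the shortest non-zero component of $\Omega-\Omega'$. Then $q\ge1$. The bracket is symmetric on odd elements, so $[\Omega+\Omega',\Omega-\Omega']=0$. In length $2q$ this reads $2G(\sigma,\eta)=0$. Since $G(\sigma,\cdot)$ is contraction with $\sigma$, Lemma~\ref{l:koszul} with $W=\wedge^{q+1}F$ yields $\xi\in A^{q+1,q+1}$ with $\eta=G(\sigma,\xi)=-G(\xi,\sigma)$.

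The components of the derivation $X:=[\xi,\cdot]$ have weight at least $2q>0$. By \eqref{e:jacobi}, $e^X$ preserves the bracket. Moreover
\begin{align*}
e^X\Omega=\Omega-\eta+(\text{terms of length}>2q+1).
\end{align*}
So $e^X\Omega$ is a $\sigma$-charge that agrees with $\Omega'$ in all lengths up to and including $2q+1$. We repeat the step; the process ends because lengths are at most $2r$.
\end{proof}

\begin{Theorem}\label{thm:fixed}
Let $\sigma\in\Gamma(F)$ be regular. Let $[\cdot,\cdot]$ and $[\cdot,\cdot]'$ be lifts of $\Pi$ with $\sigma$-charges $\Omega$ and $\Omega'$, respectively. Then there is a unipotent automorphism of $A(F)$ which maps $\Omega$ to $\Omega'$ and is an isomorphism of differential graded Poisson algebras
\begin{align*}
(A(F),[\Omega,\cdot],[\cdot,\cdot])\xrightarrow{\cong}(A(F),[\Omega',\cdot]',[\cdot,\cdot]').
\end{align*}
In particular, all BFV-complexes constructed from the same tubular neighbourhood are isomorphic.
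\end{Theorem}

\begin{proof}
The automorphism $\Phi$ of Proposition~\ref{p:bracket} maps $\Omega$ to a $\sigma$-charge of $[\cdot,\cdot]'$. Compose it with the automorphism that Proposition~\ref{p:charge} provides for $\Phi\Omega$ and $\Omega'$. The composition matches the brackets and the charges, hence also the differentials. The last claim is the case $(N,\Pi,F,\sigma)=(E,\Pi_\psi,\mathcal E,\Omega_0)$.
\end{proof}

\section{Choice of Tubular Neighbourhood}\label{s:tubular}

BFV-complexes for different tubular neighbourhoods need not be isomorphic, as an example in \cite[Section~4]{SchaetzInv} shows. One has to restrict them first.

\begin{Definition}\label{d:restriction}
Let $U$ be an open neighbourhood of $S$ in $E$. The {\em restriction} of a BFV-complex to $U$ is the algebra $BFV^U(E):=A(\mathcal E|_U)$, equipped with the restricted bracket and the differential $[\Omega|_U,\cdot]_{BFV}$.
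\end{Definition}

The next Lemma is the only place where a neighbourhood is shrunk.

\begin{Lemma}\label{l:bundle}
Let $F_0$ and $F_1$ be vector bundles of equal rank over $N$, with regular sections $\sigma_0$ and $\sigma_1$ that have the same zero locus $S$. Then there are an open neighbourhood $B$ of $S$ and a vector bundle isomorphism $g:F_0|_B\to F_1|_B$ over the identity with $g\sigma_0=\sigma_1$.
\end{Lemma}

\begin{proof}
Apply Lemma~\ref{l:koszul} to $\sigma_0$, with $q=0$, $W=F_1$ and $u=\sigma_1$. It gives $g\in\Gamma(F_0^*\otimes F_1)$ with $g\sigma_0=\sigma_1$. At a point $x\in S$ both sections vanish, so their derivatives $d_x\sigma_k:T_xN\to(F_k)_x$ are well-defined and satisfy $g_x\circ d_x\sigma_0=d_x\sigma_1$. The right-hand side is surjective by regularity. Hence $g_x$ is surjective, and therefore invertible. Let $B$ be the open set on which $g$ is invertible.
\end{proof}

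\begin{Theorem}\label{thm:main}
Let $S$ be a coisotropic submanifold of a Poisson manifold $(M,\Pi)$. For $k=0,1$ let $(BFV(E),[\Omega^k,\cdot]^k,[\cdot,\cdot]^k)$ be a BFV-complex of $S$, obtained from any tubular neighbourhood $\psi_k$, any connection and any BFV-charge $\Omega^k$. Then there are open neighbourhoods $B_0$ and $B_1$ of $S$ in $E$ and an isomorphism of differential graded Poisson algebras
\begin{align*}
(BFV^{B_0}(E),[\Omega^0|_{B_0},\cdot]^0,[\cdot,\cdot]^0)\xrightarrow{\cong}(BFV^{B_1}(E),[\Omega^1|_{B_1},\cdot]^1,[\cdot,\cdot]^1).
\end{align*}
The neighbourhoods depend only on the two embeddings and satisfy $\psi_0(B_0)=\psi_1(B_1)$. The isomorphism maps $\Omega^0|_{B_0}$ to $\Omega^1|_{B_1}$ and transforms supports by $\psi_1^{-1}\circ\psi_0$.
\end{Theorem}

\begin{proof}
Use $\psi_k$ to transport $\mathcal E$ and $\Omega_0$ to $\psi_k(E)\subset M$. On $N:=\psi_0(E)\cap\psi_1(E)$ this gives vector bundles $F_k$ with regular sections $\sigma_k$ whose zero locus is $S$. Take $B$ and $g$ from Lemma~\ref{l:bundle} and put $B_k:=\psi_k^{-1}(B)$. Then $\psi_k$ identifies the $k$th restricted BFV-complex with $A(F_k|_B)$, equipped with a lift of $\Pi|_B$ and a $\sigma_k$-charge.

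The bundle map $(g^{-1})^*\oplus g$ induces an algebra isomorphism $A(F_0|_B)\to A(F_1|_B)$. It preserves degree and length, is the identity on $\mathcal C^\infty(B)$, respects the pairing $G$, and maps $\sigma_0$ to $\sigma_1$. So it carries the bracket and the charge of $A(F_0|_B)$ to a lift of $\Pi|_B$ and a $\sigma_1$-charge on $A(F_1|_B)$. Now apply Theorem~\ref{thm:fixed} to $(B,\Pi|_B,F_1|_B,\sigma_1|_B)$.
\end{proof}

The proof uses the charges only over $B_0$ and $B_1$. So it applies equally to charges that are defined only there, the restricted BFV-charges of \cite{SchaetzInv}.

\begin{Definition}\label{d:germ}
The {\em germ} $BFV^{\mathfrak g}(E)$ of a BFV-complex is its quotient by the differential graded Poisson ideal of elements that vanish on some neighbourhood of $S$.
\end{Definition}

\begin{Corollary}\label{c:germ}
Up to isomorphism of unital differential graded Poisson algebras, $BFV^{\mathfrak g}(E)$ depends only on $(M,\Pi)$ and $S$.
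\end{Corollary}

\begin{proof}
Since $S$ is closed in $E$, there is a smooth function on $E$ that equals $1$ near $S$ and has support in $B_k$. Restriction therefore identifies the germ of the $k$th complex with the quotient of $BFV^{B_k}(E)$ by the elements vanishing near $S$. The isomorphism of Theorem~\ref{thm:main} transforms supports by a diffeomorphism that fixes $S$, so it descends to an isomorphism of these quotients.
\end{proof}

\end{document}
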